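# A short proof of the existence of n-almost split sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Iyama's theorem that maximal $(n-1)$-orthogonal subcategories have $n$-almost split sequences whose end terms are related by $\tau_n$. The proof treats Artin algebras and orders of every Krull dimension together, and it does not assume the classical case $n=1$. One duality formula for a doubly infinite complex gives an extension class, and dimension shifting turns this class into the required sequence. The $n$-Auslander–Reiten equivalence and the $n$-fundamental sequences follow by the same method.

## 1. The theorem

We work in either of the two settings of [I1].

* **Artin algebras.** $R$ is a commutative artinian ring and $\Lambda$ is a module-finite $R$-algebra. Put $d=0$ and $\mathcal M=\operatorname{mod}\Lambda$.
* **Orders.** $R$ is a complete regular local ring of dimension $d$, and $\Lambda$ is an $R$-algebra which is free of finite rank over $R$. We assume $\operatorname{gl.dim}\Lambda_{\mathfrak p}=\operatorname{ht}\mathfrak p$ for every non-maximal prime $\mathfrak p$ of $R$. Let $\mathcal M$ be the category of finitely generated $\Lambda$-modules that are free over $R$.

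Let $I$ be the injective hull of $R/\operatorname{rad}R$, and put $D=\operatorname{Hom}_R(-,I)$. Let $(-)^\vee$ denote $D$ for Artin algebras and $\operatorname{Hom}_R(-,R)$ for orders. We write $(A,B)=\operatorname{Hom}_\Lambda(A,B)$ and $A^*=(A,\Lambda)$. An object $Y\in\mathcal M$ is *injective* if $Y^\vee$ is projective.

Fix $n\ge1$. With the syzygy $\Omega$ and the transpose $\operatorname{Tr}$ computed from minimal projective resolutions, put
$$\nu X=(X^*)^\vee,\qquad \tau_nX=(\Omega^d\operatorname{Tr}\Omega^{n-1}X)^\vee,\qquad \tau_n^-Y=\Omega^d\operatorname{Tr}\Omega^{n-1}(Y^\vee).$$

Throughout, $\mathcal C\subseteq\mathcal M$ is a *maximal $(n-1)$-orthogonal* (or *$n$-cluster tilting*) subcategory. This means that $\mathcal C$ is functorially finite and
$$\mathcal C=\{Z\in\mathcal M:\operatorname{Ext}^i(\mathcal C,Z)=0\text{ for }0<i<n\}=\{Z\in\mathcal M:\operatorname{Ext}^i(Z,\mathcal C)=0\text{ for }0<i<n\}.$$

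An exact sequence
$$0\to Y\xrightarrow{f_n}C_{n-1}\to\cdots\xrightarrow{f_1}C_0\xrightarrow{f_0}X\to0$$
with terms in $\mathcal C$ is *$n$-almost split* if all $f_i$ are radical and the following sequences are exact for all $Z\in\mathcal C$:
$$0\to(Z,Y)\to(Z,C_{n-1})\to\cdots\to(Z,C_0)\to\operatorname{rad}(Z,X)\to0,\tag{1}$$
$$0\to(X,Z)\to(C_0,Z)\to\cdots\to(C_{n-1},Z)\to\operatorname{rad}(Y,Z)\to0.\tag{2}$$

**Theorem** (Iyama [I1, 3.3.1]).

(a) *Every indecomposable non-projective $X\in\mathcal C$ is the right end of an $n$-almost split sequence.*

(b) *Every indecomposable non-injective $Y\in\mathcal C$ is the left end of an $n$-almost split sequence.*

(c) *The ends of every $n$-almost split sequence satisfy $Y\cong\tau_nX$ and $X\cong\tau_n^-Y$.*

### Earlier proofs

The case $n=1$ is due to Auslander and Reiten for Artin algebras (see [ARS]), and to Auslander for orders in this generality [A1, A2]. Krause [Kr] and Lin–Liu [LL] give concise treatments of the duality behind the Artin case. For general $n$, I know three proofs.

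* **Iyama's original proof [I1].** It first shows that $\tau_n$ is an equivalence of stable categories, using Auslander–Bridger theory and the description of Cohen–Macaulay modules as $d$-torsionfree modules. It then proves the duality through $\operatorname{Tor}$, computes socles of Ext-functors, and establishes a defect formula. Finally it settles $n=1$ and deduces the general case.
* **Iyama's second proof [I2, §2].** This works in a more general setting, but it starts from the classical Auslander–Reiten equivalence and duality.
* **The proof of Jasso and Kvamme [JK].** It develops $n$-pullbacks, adapts Krause's proof of the defect formula, and constructs morphisms determined by objects. It covers only Artin algebras.

### What is new

The theorem is unchanged. The proof is shorter for two reasons.

1. We apply $\nu$ to a doubly infinite complex attached to $X$. The resulting formula (4) below supplies everything we need about $\tau_nX$: it lies in $\mathcal C$, it is indecomposable, and some class $\delta\in\operatorname{Ext}^n(X,\tau_nX)$ is killed exactly by the radical maps on either side. We need neither the functoriality nor the invertibility of $\tau_n$, and we do not use $d$-torsionfreeness.
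2. We build the sequence from $\delta$, with both ends prescribed. So (1), (2) and the identification of the left end come together. We use no defect formula, functor categories, $n$-pullbacks or determined morphisms, and there is no reduction to $n=1$.

The ingredients have antecedents. The doubly infinite complex is Kato's standard resolution [Ka]. Lemma 1 is a form of local duality, and the injective resolution of $R$ is used similarly in [I1, 1.5]. The isomorphisms contained in (4) are deduced from the classical duality in [I2, 2.3.1]. Choosing $\delta$ in a socle is the classical idea; compare [ARS], [LNP] and [HHZ]. The statement of Lemma 3 is known. In [I1, 3.2 and 5.1] it is derived from the duality theory, and [EN] treats exact categories. Here it is proved directly.

The proof occupies Sections 3–6 and uses none of these papers' results.

## 2. Standard facts

Maps are composed from right to left, and juxtaposition also denotes the Yoneda product. The connecting maps in long exact Ext-sequences are Yoneda products.

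**Duality.** The category $\mathcal M$ is closed under extensions, summands and kernels of surjections, and it contains all $d$-th syzygies. The functor $(-)^\vee$ is an exact duality between $\mathcal M$ and its analogue for $\Lambda^{\rm op}$.

**Injective objects.** These are the modules $\nu P$ with $P$ finitely generated projective. Adjunction gives natural isomorphisms
$$(Z,\nu P)\cong(P^*\otimes_\Lambda Z)^\vee\cong(P,Z)^\vee.\tag{3}$$
Hence $(-,\nu P)$ is exact on $\mathcal M$, and $\operatorname{Ext}^{>0}(\mathcal M,\nu P)=0$. For $A,B\in\mathcal M$, dualizing a projective resolution of $B^\vee$ gives a coresolution of $B$ by injective objects, and this computes $\operatorname{Ext}^i(A,B)$. In particular $\operatorname{Ext}^i(A,B)\cong\operatorname{Ext}^i(B^\vee,A^\vee)$.

**The radical.** The category $\operatorname{mod}\Lambda$ is Krull–Schmidt. A map is radical if and only if it does not restrict to a split monomorphism on any nonzero summand. Radical maps form an ideal and are preserved by dualities. If $r$ is a radical endomorphism, then $1-r$ is invertible. A map into (out of) an indecomposable module is radical if and only if it is not a split epimorphism (split monomorphism). A projective resolution is minimal if and only if its differentials are radical.

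**Commutative algebra.** For $R$ regular local of dimension $d$, the minimal injective resolution $0\to R\to I^0\to\cdots\to I^d\to0$ has $I^j=\bigoplus_{\operatorname{ht}\mathfrak p=j}E(R/\mathfrak p)$; see [M, §18]. Thus $I^d=I$, and for $j<d$ the module $I^j$ has no nonzero submodule of finite length.

## 3. One duality formula

**Lemma 1.** *Let $T$ be a possibly unbounded complex of finitely generated projective $\Lambda$-modules, and let $Z\in\mathcal M$. Suppose that every cohomology module $H^j(T,Z)$ of the complex $(T,Z)$ has finite length. Then there are isomorphisms*
$$H_{j-d}(Z,\nu T)\cong DH^j(T,Z)\qquad(j\in\mathbb Z),$$
*natural in $T$ and $Z$.*

*Proof.* Put $F=(T,Z)$. By (3) we have $(Z,\nu T)\cong F^\vee$. For Artin algebras this finishes the proof, since $D$ is exact.

For orders, $F$ consists of free $R$-modules. So
$$0\to F^\vee\to\operatorname{Hom}_R(F,I^0)\to\cdots\to\operatorname{Hom}_R(F,I^{d-1})\to DF\to0$$
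is an exact sequence of complexes. The $d$ middle complexes have homology $\operatorname{Hom}_R(H^jF,I^i)=0$. The $d$ connecting maps therefore give $DH^jF=H_j(DF)\cong H_{j-d}(F^\vee)$. ∎

**The complex of $X$.** Let $X\in\mathcal C$ have no nonzero projective summand. Take minimal projective resolutions, written as
$$\cdots\to T_1\to T_0\to X\to0\qquad\text{and}\qquad\cdots\to T_{-2}^*\to T_{-1}^*\to X^*\to0.$$
Splice the first to the dual of the second along $T_0\to X\to X^{**}\to T_{-1}$. This gives a complex of projectives
$$T:\quad\cdots\to T_1\to T_0\to T_{-1}\to T_{-2}\to\cdots.$$
All its differentials are radical. For the middle one, this holds because $X$ has no projective summand.

Since $T_{-1}^*\to X^*$ is onto, every map from $X$ to a projective factors through $X\to T_{-1}$. Hence
$$H^0(T,Z)=\underline{\operatorname{Hom}}(X,Z),\qquad H^j(T,Z)=\operatorname{Ext}^j(X,Z)\quad(j>0),$$
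where $\underline{\operatorname{Hom}}$ denotes maps modulo those factoring through a projective.

**Lemma 1 applies to $T$.** This is clear for Artin algebras. For orders, it suffices to show that $X_{\mathfrak p}$ is projective for each non-maximal prime $\mathfrak p$. Indeed, $T_{\mathfrak p}$ is then split exact, so the finitely generated modules $H^j(T,Z)$ vanish at all such $\mathfrak p$.

Suppose that $\operatorname{Ext}^1(X_{\mathfrak p},N)\ne0$ for a finitely generated $\Lambda_{\mathfrak p}$-module $N$. If $x\in\mathfrak pR_{\mathfrak p}$ is a non-zero-divisor on a module $L$, then $\operatorname{Ext}^i(L,N)/x\operatorname{Ext}^i(L,N)$ embeds in $\operatorname{Ext}^{i+1}(L/xL,N)$. Apply this successively to a regular system of parameters of $R_{\mathfrak p}$, starting from the $R_{\mathfrak p}$-free module $L=X_{\mathfrak p}$. Nakayama's lemma gives a nonzero Ext-group in degree $1+\operatorname{ht}\mathfrak p$. This contradicts $\operatorname{gl.dim}\Lambda_{\mathfrak p}=\operatorname{ht}\mathfrak p$.

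**The module $K=\tau_nX$ is a cycle module of $\nu T$.** The complex $T^*$ is exact in degrees $j\le0$ by construction. It is exact in degrees $0<j<n$ because $\operatorname{Ext}^j(X,\Lambda)=0$. So $\cdots\to T_{n-1}^*\to T_n^*$ is a minimal projective resolution of $\operatorname{Tr}\Omega^{n-1}X$. Its part ending at $T_{n-d}^*$ resolves $\Omega^d\operatorname{Tr}\Omega^{n-1}X$.

Reindex $\nu T$ by setting $J^i=\nu T_{n-d-i}$ for $i\in\mathbb Z$. Applying $(-)^\vee$ to the last resolution shows that
$$0\to K\to J^0\to J^1\to\cdots$$
is a coresolution by injective objects, with all kernels and images in $\mathcal M$. For $Z\in\mathcal M$, we thus have $H^i(Z,J)=\operatorname{Ext}^i(Z,K)$ when $i>0$. The module $H^0(Z,J)$ is $(Z,K)$ modulo the maps factoring through $J^{-1}\to K$.

Lemma 1 now reads
$$\boxed{\,H^i(Z,J)\cong DH^{n-i}(T,Z)\,}\tag{4}$$
naturally in $Z\in\mathcal M$. For $0\le i\le n$ this says:
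$$H^0(Z,J)\cong D\operatorname{Ext}^n(X,Z),\tag{4a}$$
$$\operatorname{Ext}^i(Z,K)\cong D\operatorname{Ext}^{n-i}(X,Z)\qquad(0<i<n),\tag{4b}$$
$$\operatorname{Ext}^n(Z,K)\cong D\underline{\operatorname{Hom}}(X,Z).\tag{4c}$$

## 4. The extension class

**Lemma 2.** *Let $X\in\mathcal C$ be indecomposable and non-projective. Then $K=\tau_nX$ is an indecomposable object of $\mathcal C$. Moreover, there is $\delta\in\operatorname{Ext}^n(X,K)$ such that, for all $Z\in\mathcal M$, $w:Z\to X$ and $u:K\to Z$,*
$$\delta w=0\iff w\text{ is radical},\qquad u\delta=0\iff u\text{ is radical}.$$

*Proof.* By (4b), $K\in\mathcal C$.

The module $\underline{\operatorname{Hom}}(X,X)$ is nonzero and cyclic over the local ring $\operatorname{End}(X)$, so it is indecomposable. By (4c), $E=\operatorname{Ext}^n(X,K)$ is therefore a nonzero indecomposable $\operatorname{End}(X)$-module, of finite length over $R$. In particular $K\neq0$.

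Suppose $K=K'\oplus K''$. Since $E$ is indecomposable, we may assume $\operatorname{Ext}^n(X,K')=0$. By (4a), the inclusion $K'\to K$ factors through $J^{-1}\to K$. So $K'$ is a summand of $J^{-1}$, and $\operatorname{Ext}^1(J^0/K,K')=0$. Hence the projection $K\to K'$ extends to $J^0$. The identity of $K'$ now factors through the radical map $J^{-1}\to J^0$, so $K'=0$. Thus $K$ is indecomposable.

Choose $\delta\ne0$ in a minimal nonzero $\operatorname{End}(K)$–$\operatorname{End}(X)$-subbimodule of $E$. By Nakayama's lemma, the radicals of both rings kill $\delta$.

A non-radical $w$ is a split epimorphism, so $\delta w\ne0$. Likewise $u\delta\ne0$ for non-radical $u$.

Now let $w$ and $u$ be radical. Write $\varphi_Z$ for the isomorphism (4c), and $\psi_Z:(Z,K)\to D\operatorname{Ext}^n(X,Z)$ for the surjection given by (4a). Naturality in $Z$ gives
$$\varphi_Z(\delta w)(v)=\varphi_X(\delta wv)(1_X)=0\qquad\text{for all }v:X\to Z,$$
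$$\psi_Z(v)(u\delta)=\psi_K(1_K)(vu\delta)=0\qquad\text{for all }v:Z\to K.$$
The first line shows $\delta w=0$. The second shows that every $R$-linear map $\operatorname{Ext}^n(X,Z)\to I$ kills $u\delta$, so $u\delta=0$. ∎

## 5. From a class to a sequence

**Lemma 3.** *Let $M,K\in\mathcal C$ and $\delta\in\operatorname{Ext}^n(M,K)$. There is an exact sequence*
$$0\to K\xrightarrow{f_n}C_{n-1}\to\cdots\xrightarrow{f_1}C_0\xrightarrow{f_0}M\to0$$
*with terms in $\mathcal C$ and with $f_1,\dots,f_{n-1}$ radical, such that the following sequences are exact for all $Z\in\mathcal C$:*
$$0\to(Z,K)\to\cdots\to(Z,C_0)\to(Z,M)\xrightarrow{w\mapsto\delta w}\operatorname{Ext}^n(Z,K),\tag{5}$$
$$0\to(M,Z)\to\cdots\to(C_{n-1},Z)\to(K,Z)\xrightarrow{u\mapsto u\delta}\operatorname{Ext}^n(M,Z).\tag{6}$$

*Proof.* We splice short exact sequences
$$e_i:\quad0\to M_{i+1}\to C_i\xrightarrow{g_i}M_i\to0\qquad(0\le i<n)$$
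in $\mathcal M$, with $M_0=M$ and $M_n=K$. We construct them together with classes $\delta_i\in\operatorname{Ext}^{n-i}(M_i,K)$ such that $\delta_0=\delta$, $\delta_i=e_{n-1}\cdots e_i$, and
$$\text{a map }w:Z\to M_i\text{ with }Z\in\mathcal C\text{ factors through }g_i\iff\delta_iw=0.\tag{7}$$

*Construction.* Suppose $M_i$ and $\delta_i$ are given, with $i<n-1$. There is a map $g_i$ satisfying (7) with $C_i\in\mathcal C$:

* If $i>0$, then $\operatorname{Ext}^{n-i}(\mathcal C,K)=0$, so any right $\mathcal C$-approximation of $M_i$ will do.
* If $i=0$, let $B$ be an $(n-1)$-th cosyzygy of $K$ in $\mathcal M$, so that $\operatorname{Ext}^n(-,K)\cong\operatorname{Ext}^1(-,B)$ on $\mathcal M$. Represent $\delta$ by $0\to B\to N\to M\to0$, and compose $N\to M$ with a right $\mathcal C$-approximation of $N$.

Choose such a $g_i$ for which $C_i$ has the fewest indecomposable summands. It is surjective, by (7) with $Z=\Lambda$. This defines $M_{i+1}$ and $e_i$. The inclusion $M_{i+1}\to C_i$ is radical, since a summand of $C_i$ killed by $g_i$ could be deleted. As $\delta_ig_i=0$, the long exact sequence gives a class $\delta_{i+1}$ with $\delta_i=\delta_{i+1}e_i$.

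Finally, let $e_{n-1}$ be a short exact sequence representing $\delta_{n-1}\in\operatorname{Ext}^1(M_{n-1},K)$. It satisfies (7) automatically. For $0<i<n$, the map $f_i$ factors through $M_i\to C_{i-1}$ and is therefore radical.

For the rest of the proof, let $Z\in\mathcal C$.

*The last term $C_{n-1}$ lies in $\mathcal C$.* It lies in $\mathcal M$, which is closed under extensions. Let $0<j<n$. Since $\operatorname{Ext}^j(Z,K)=0$, we have
$$\operatorname{Ext}^j(Z,C_{n-1})\cong\{\xi\in\operatorname{Ext}^j(Z,M_{n-1}):e_{n-1}\xi=0\}.$$
Take such a $\xi$, and put $i=n-1-j$. The functors $\operatorname{Ext}^1(Z,-),\dots,\operatorname{Ext}^j(Z,-)$ vanish on $C_0,\dots,C_{n-2}$. So we can lift $\xi$ through $j$ connecting maps and write $\xi=e_{n-2}\cdots e_iw$ with $w:Z\to M_i$. Then $\delta_iw=e_{n-1}\xi=0$. By (7) we get $e_iw=0$, and hence $\xi=0$.

*Exactness of (5).* By (7), the image of $(Z,C_i)\to(Z,M_i)$ is $\{w:\delta_iw=0\}$. For $i>0$ this is all of $(Z,M_i)$, because $\operatorname{Ext}^{n-i}(Z,K)=0$. Splicing gives (5).

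*Exactness of (6).* A map $u:M_{i+1}\to Z$ extends to $C_i$ if and only if $ue_i=0$. The $i$ connecting maps
$$\operatorname{Ext}^1(M_i,Z)\to\operatorname{Ext}^2(M_{i-1},Z)\to\cdots\to\operatorname{Ext}^{i+1}(M,Z)$$
are injective, since $\operatorname{Ext}^1(-,Z),\dots,\operatorname{Ext}^i(-,Z)$ vanish on $\mathcal C$. So $u$ extends if and only if $ue_i\cdots e_0=0$ in $\operatorname{Ext}^{i+1}(M,Z)$. For $i<n-1$ this group is zero. For $i=n-1$ the condition is $u\delta=0$. Splicing gives (6). ∎

## 6. Proof of the theorem

Apply Lemma 3 to the class $\delta\in\operatorname{Ext}^n(X,\tau_nX)$ of Lemma 2. Then (5) and (6) become (1) and (2). In particular, $f_0$ and $f_n$ are radical as well. This proves (a), with left end $\tau_nX$.

Now let $A$ be any $n$-almost split sequence, with ends $Y$ and $X$. Since $f_0$ is a radical surjection, $X$ has no nonzero projective summand. Summing the sequences just constructed over the indecomposable summands of $X$ gives an $n$-almost split sequence $A'$ with ends $\tau_nX$ and $X$.

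By (1), the usual comparison argument for resolutions gives chain maps $a:A\to A'$ and $b:A'\to A$ extending $1_X$, with $1-ba$ and $1-ab$ null-homotopic. All differentials are radical, so $1-ba$ and $1-ab$ are radical in each degree. Hence $ba$ and $ab$ are invertible, and $Y\cong\tau_nX$.

Finally, $\Lambda^{\rm op}$ satisfies our hypotheses, because the left and right global dimensions of a noetherian ring agree. The subcategory $\mathcal C^\vee$ is maximal $(n-1)$-orthogonal, and $(-)^\vee$ exchanges (1) and (2). So (a) for $\mathcal C^\vee$ is (b) for $\mathcal C$. Applying the previous paragraph to $A^\vee$ gives $X^\vee\cong\tau_n(Y^\vee)$, that is, $X\cong\tau_n^-Y$. ∎

**Remark.** The proof of (a) uses only that $\mathcal C$ is contravariantly finite, contains $\Lambda$, and satisfies the first of its two defining equalities. The hypothesis on $\operatorname{gl.dim}\Lambda_{\mathfrak p}$ is used only to show that the modules $X_{\mathfrak p}$ are projective.

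## 7. Complements

The same method gives the other general results announced in the abstract of [I1]. Let $\underline{\mathcal C}$ and $\overline{\mathcal C}$ be the quotients of $\mathcal C$ by the maps factoring through projective and injective objects, respectively.

**Corollary 4** ([I1, 2.3 and 2.3.1]). *The functors $\tau_n:\underline{\mathcal C}\to\overline{\mathcal C}$ and $\tau_n^-:\overline{\mathcal C}\to\underline{\mathcal C}$ are quasi-inverse equivalences. For $X,Y,Z\in\mathcal C$ there are natural isomorphisms*
$$\underline{\operatorname{Hom}}(X,Z)\cong D\operatorname{Ext}^n(Z,\tau_nX),\qquad\overline{\operatorname{Hom}}(Z,\tau_nX)\cong D\operatorname{Ext}^n(X,Z),$$
$$\overline{\operatorname{Hom}}(Z,Y)\cong D\operatorname{Ext}^n(\tau_n^-Y,Z),\qquad\underline{\operatorname{Hom}}(\tau_n^-Y,Z)\cong D\operatorname{Ext}^n(Z,Y).$$

*Proof.* We may discard projective summands of $X$. By (4a), every map from an injective object to $K=\tau_nX$ factors through $J^{-1}$. So $H^0(Z,J)=\overline{\operatorname{Hom}}(Z,K)$, and the first row follows from (4c) and (4a).

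For a map $x:X\to X'$, lifting $x$ and $x^*$ to the resolutions gives a chain map $T\to T'$, which induces $\tau_nx$. Lemma 1 is natural in $T$, so (4a) identifies $\overline{\operatorname{Hom}}(-,\tau_nx)$ with $D\operatorname{Ext}^n(x,-)$. By Yoneda's lemma, $\tau_n$ is a well-defined functor $\underline{\mathcal C}\to\overline{\mathcal C}$. Naturality in $T$ also makes the first row natural in $X$.

The second row is the first row for $\mathcal C^\vee$. Together they give
$$\underline{\operatorname{Hom}}(\tau_n^-\tau_nX,-)\cong\underline{\operatorname{Hom}}(X,-),\qquad\overline{\operatorname{Hom}}(-,\tau_n\tau_n^-Y)\cong\overline{\operatorname{Hom}}(-,Y).$$
Yoneda's lemma finishes the proof, as in [I2, 2.3.2]. ∎

An *$n$-fundamental sequence* is a complex $0\to Y\to C_{n-1}\to\cdots\to C_0\to X$ in $\mathcal C$ with radical maps that satisfies (1) and (2). It is exact, by (1) with $Z=\Lambda$, but its last map need not be surjective.

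**Corollary 5** ([I1, 3.4.4]). *Let $d=n+1$. For every $X\in\mathcal C$ there is an $n$-fundamental sequence from $\nu X$ to $X$. For every $Y\in\mathcal C$ there is one from $Y$ to $(Y^\vee)^*$.*

*Proof.* By duality and additivity, it suffices to prove the first statement for indecomposable $X$. If $X$ is not projective, then $n-d=-1$ gives $\Omega^d\operatorname{Tr}\Omega^{n-1}X=X^*$ in Section 3. So $\tau_nX=\nu X$, and the theorem applies.

Let $X$ be projective. Put $M=\operatorname{rad}X$, $S=X/M$ and $K=\nu X$.

*Step 1: the class.* Apply Lemma 1 to the minimal projective resolution $T$ of $S$. For $Z\in\mathcal M$, it gives $\operatorname{Ext}^j(S,Z)=0$ for $j<d$. Hence $(M,Z)=(X,Z)$, and $\operatorname{Ext}^j(M,Z)=0$ for $0<j<n$. For $j=d$, it gives a natural exact sequence
$$(Z,\nu T_1)\to(Z,K)\to D\operatorname{Ext}^n(M,Z)\to0.$$
The map $\nu T_1\to K$ is radical, so $\operatorname{Ext}^n(M,K)$ is nonzero, and it has finite length. Choose $\delta\ne0$ in it killed by $\operatorname{rad}\operatorname{End}(K)$. The computation with $\psi$ in Lemma 2 shows that $u\delta=0$ if and only if $u:K\to Z$ is radical.

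*Step 2: every $L\in\operatorname{mod}\Lambda$ has a right $\mathcal C$-approximation.* We recall the argument of Auslander and Buchweitz [AB]. It suffices to find an exact sequence $0\to V\to N\to L\to0$ with $N\in\mathcal M$ and $\operatorname{Ext}^{>0}(\mathcal M,V)=0$, and then to approximate $N$.

We induct on the least $r$ with $\Omega^rL\in\mathcal M$, the case $r=0$ being trivial. Take a projective cover $Q\to L$ and such a sequence $0\to V'\to N'\to\Omega L\to0$. Embed $N'$ in an injective object $U$ with $U/N'\in\mathcal M$. The cokernel $N$ of the diagonal map $N'\to Q\oplus U$ is an extension of $U/N'$ by $Q$, so it lies in $\mathcal M$. It maps onto $L$ with kernel $V\cong U/V'$, as required.

*Step 3: the sequence.* Run the proof of Lemma 3 for $\delta$, with the $M_i$ in $\operatorname{mod}\Lambda$. Since $K$ is injective, the approximations of Step 2 satisfy (7) for all $i<n-1$, including $i=0$. The vanishing of $\operatorname{Ext}^j(M,Z)$ needed for (6) was shown in Step 1. The only point that needs a new argument is $C_{n-1}\in\mathcal M$, which we check as in [I1, 3.4.2].

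Let $\omega=\nu\Lambda$, so that $\operatorname{Ext}^j(-,\omega)=\operatorname{Ext}^j_R(-,R)$. For $j\ge1$, dimension shifting gives
$$\operatorname{Ext}^j(M_{n-1},\omega)\cong\operatorname{Ext}_R^{j+n}(S,R).$$
This is zero for $j\ge2$, and it is the simple $\Lambda^{\rm op}$-module $DS$ for $j=1$. The connecting map $(K,\omega)\to\operatorname{Ext}^1(M_{n-1},\omega)$ of $e_{n-1}$ is $\Lambda^{\rm op}$-linear. It is nonzero, because $K$ is a summand of $\omega$ and $e_{n-1}\ne0$. Hence it is onto. Therefore $\operatorname{Ext}_R^{>0}(C_{n-1},R)=0$, and $C_{n-1}$ is free over the regular local ring $R$.

Finally, compose $C_0\to M$ with the inclusion $M\subset X$. For $Z\in\mathcal C$ we have $(Z,M)=\operatorname{rad}(Z,X)$, $\operatorname{Ext}^n(Z,K)=0$ and $(M,Z)=(X,Z)$. So (5) and (6) become (1) and (2), and the two outer maps are radical. ∎
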